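\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\sect}[1]{\setcounter{equation}{0}\section{#1}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\def\sk{\vskip .4cm}
\def\noi{\noindent}
\def\al{\alpha}
\def\be{\beta}
\def\lb{\langle}
\def\rb{\rangle}
\def\E{\mathbb{E}}
\def\Tr{{\rm Tr}}
\def\Mob{{\rm Mob}}
\def\Wg{{\rm Wg}}
\def\qed{\hfill$\square$}

\begin{document}

\begin{titlepage}
\vskip 2em
\begin{center}
{\Large \bf Area law and Page formula\\[.3em] for temporal entanglement}\\[4em]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\sk
The entropy of the time-reduced history density matrix is studied for arbitrary circuits and arbitrary sets of times, the measurements being nondegenerate. It always lies between $H/2$ and $H$, where $H$ is the Shannon entropy of the outcomes at the boundary times of the set, and both constants are optimal. This is the first of a sequence of local formulae that give the entropy with relative error $1/L$, whatever the dimension and the number of measurements. For Haar random evolution, including a single repeated gate, a Page formula is proved with its constant term, for histories of any length.
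\end{abstract}
\end{titlepage}

\tableofcontents

\sect{Introduction}

Entanglement between different times can be formulated in several ways, see for example \cite{FJV,CW,Now}. In Castellani's approach \cite{C1,C2} a sequence of measurements is described by a history vector. Tracing its density matrix over all times outside a set $J$ gives a mixed state, whose von Neumann entropy $S(J)$ is the entropy of temporal entanglement. In \cite{C2} it was evaluated for two circuits, with two and three measurement times. Castellani and Gabetti \cite{CG} later showed how to prepare the history vector as the state of a static composite system.

The same state arises as a chain of unamplified detectors. Glick and Adami \cite{GA} proved that the entropy of such a chain resides in its last, or first and last, detector. Coles and Piani \cite{CP} bounded the entanglement between the system and all the detectors together. These results concern consecutive times. When $J$ has many components, the rank of the reduced density matrix can be exponential in their number, and we know of no general evaluation of $S(J)$.

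Here we treat all sets $J$. Our main result (Theorem 1) gives $S(J)$, for every circuit and to any prescribed relative accuracy, as a sum of local terms. At lowest order it reads
\begin{equation}
\tfrac12\, H(X_{\partial J})\le S(J)\le H(X_{\partial J}) \label{area}
\end{equation}
where $X_{\partial J}$ are the outcomes at the boundary times of $J$. Conditioning on intermediate variables is a familiar way to bound entropies, of hidden Markov chains \cite{Birch} as well as of quantum states \cite{AW}. Averaging over shifted decompositions is borrowed from approximation algorithms \cite{HM}. What makes the error \emph{relative} in our case is unitarity: the possible losses at the boundary times add up exactly to $S(J)$.

We then consider random evolution and obtain an analogue of Page's formula \cite{Page} (Theorems 2 and 3). Minimal cut formulae are known for random tensor networks \cite{Hayden,WW}, as are finite corrections expressed through noncrossing partitions and free convolutions \cite{CNZ,Cheng,FLN,HN}. Closest to Theorem 2 is the work of Cai and Potechin \cite{CaiP} on multi-Z graph matrices, which correspond to alternating $J$ with arrays of independent entries in place of the gates; see also \cite{Xu}. Our gates are unitary and may all be the same matrix, $J$ is arbitrary, and in Theorem 3 the number of times may grow at any rate with the dimension.

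Section 2 fixes the notation. Section 3 derives a gluing identity, from which Theorem 1 follows in Section 4. Random evolution is treated in Section 5 for a fixed number of times, and in Section 6 for long histories. Examples are given in Section 7 and conclusions in Section 8.

\sect{History vectors}

\subsection{Temporal entanglement entropy}

A system of dimension $d$ starts in a pure state at $t_0$, and nondegenerate observables are measured at $t_1,\dots,t_n$. Outcomes are labelled $1,\dots,d$. The initial state is taken as the first vector of a basis at $t_0$, so that $\al_0=1$. The \emph{gate} $U_i(y,x)$ is the unitary matrix of the evolution from $t_i$ to $t_{i+1}$ in these bases. The history vector of \cite{C1,C2} is
\begin{equation}
|\Psi\rb=\sum_{\al_1,\dots,\al_n}\ \prod_{i=0}^{n-1}U_i(\al_{i+1},\al_i)\ |\al_1\rb\odot\cdots\odot|\al_n\rb \label{Psi}
\end{equation}
where $\odot$ is the tensor product between times. For $J\subset\{1,\dots,n\}$, with complement $\bar J$, we set
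\begin{equation}
\rho^J=\Tr_{\bar J}|\Psi\rb\lb\Psi|,\qquad S(J)=-\Tr\,\rho^J\ln\rho^J=S(\bar J).
\end{equation}
We call $J$ and $\bar J$ the two \emph{sides}. The outcomes $X_0=1,X_1,\dots,X_n$ form a Markov chain with doubly stochastic transition matrices $|U_i(y,x)|^2$. The law of $X_i$ is denoted by $P_i$, and Shannon entropy by $H$.

\subsection{Windows}

For $0\le a<b\le n$, let $|\Psi^x_{a,b}\rb$ be the history vector, on the times $a+1,\dots,b$, of the system restarted at $t_a$ in the state $|x\rb$. Let $S^x(a,b]$ be its entanglement entropy between the two sides. The entropy of the \emph{window} $(a,b]$ is
\begin{equation}
S(a,b]=\sum_x P_a(x)\,S^x(a,b],\qquad S(a,a]=0 .
\end{equation}
In particular $S(0,n]=S(J)$ and $S(a,a+1]=0$. For $1\le j<b$ the product form of (\ref{Psi}) gives
\begin{equation}
|\Psi^1_{0,b}\rb=\sum_x\sqrt{P_j(x)}\ |\phi_x\rb\odot|x\rb\odot|\Psi^x_{j,b}\rb \label{split}
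\end{equation}
with unit vectors $|\phi_x\rb$ on the times before $j$.

\subsection{Boundaries and stretches}

The \emph{bond} $i$ joins the times $i$ and $i+1$. It is \emph{cut} if $1\le i<n$ and these times are on opposite sides. The \emph{boundary} $\partial J=\{i_1<\dots<i_m\}$ is the set of such $i$.

A \emph{stretch} is a maximal interval of $\{1,\dots,n\}$ in which the sides alternate; it may consist of a single time. In each stretch we pair the first time with the second, the third with the fourth, and so on. Only the last time of a stretch of odd length remains unpaired. Let $\nu=\nu(J)$ be the number of pairs. Every cut bond touches the second time of some pair. Once the outcomes at these $\nu$ times are fixed, the amplitude factorizes between the sides, so
\begin{equation}
{\rm rank}\,\rho^J\le d^\nu,\qquad S(J)\le\nu\ln d. \label{rank}
\end{equation}

\sect{Gluing of histories}

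Fix $1\le j<b\le n$. Among the times in $(0,b]$ on the side opposite to $j$, let $E$ be those before $j$ and $F$ those after $j$. Let $\rho_x$ be the reduction of $|\phi_x\rb$ to $E$, and $\sigma_x$ the reduction of $|\Psi^x_{j,b}\rb$ to $F$. With a classical register $X$, form the state
\begin{equation}
\omega_{XEF}=\sum_x P_j(x)\,|x\rb\lb x|\otimes\rho_x\otimes\sigma_x .
\end{equation}
The conditional entropy $h_j=S(X|E)_\omega\ge0$ does not depend on $b$. It measures what the earlier times of the opposite side leave unknown about $X_j$.

\sk
\noi{\bf Lemma 1.} \emph{For any gates,}
\begin{equation}
S(a,j]+S(j,b]\le S(a,b]\qquad (a\le j\le b) \label{super}
\end{equation}
\emph{and, for $1\le j<b$,}
\begin{equation}
S(0,b]-S(0,j]-S(j,b]\le
\begin{cases} h_j & \text{if } j\in\partial J,\\ I(X_j:X_{j+1}) & \text{if } j\notin\partial J.\end{cases} \label{defect}
\end{equation}
\emph{Moreover}
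\begin{equation}
S(J)=\sum_{j\in\partial J}h_j . \label{chain}
\end{equation}

\noi\emph{Proof.} Time $j$ belongs to neither $E$ nor $F$. Tracing it out removes the cross terms in (\ref{split}), so $S(EF)_\omega=S(0,b]$ and likewise $S(E)_\omega=S(0,j]$. Since $E$ and $F$ are uncorrelated given $X$, we also have $S(F|EX)_\omega=S(j,b]$. Hence
\begin{equation}
S(0,b]-S(0,j]-S(j,b]=I(X:F|E)_\omega=h_j-S(X|EF)_\omega . \label{glue}
\end{equation}
This is nonnegative by strong subadditivity \cite{LR}, which proves (\ref{super}) for $a=0$. For general $a$, apply this to the system restarted in $|x\rb$ and average with $P_a(x)$.

As $X$ is classical, $S(X|EF)\ge0$, and the first case of (\ref{defect}) follows. If $j\notin\partial J$, time $j+1$ is also traced out. Then $\sigma_x=\sum_y|U_j(y,x)|^2\tau_y$ with states $\tau_y$ independent of $x$, and data processing gives
\[
I(X:F|E)\le I(XE:F)=I(X:F)\le I(X_j:X_{j+1}).
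\]

Finally take $b=j+1$ in (\ref{glue}). If $j\notin\partial J$, then $F$ is empty and $S(0,j+1]=S(0,j]$. If $j\in\partial J$, then $\sigma_x=U_j|x\rb\lb x|U_j^\dagger$. By unitarity these states are mutually orthogonal, so $S(X|EF)=0$ and $S(0,j+1]=S(0,j]+h_j$. Summing over $j$ gives (\ref{chain}). \qed

\sk
At the first boundary time $E$ is empty. Applying (\ref{chain}) to the restarted system, we recover the result of \cite{GA} for a single cut:
\begin{equation}
S(a,b]=H(X_j|X_a)\qquad\text{if $j$ is the only boundary time with } a<j<b. \label{single}
\end{equation}

\sect{Temporal area law}

\subsection{Local formulae}

Set $i_k=0$ for $k\le0$ and $i_k=n$ for $k>m$. For an integer $L\ge2$ define
\begin{equation}
\Sigma_L=\frac1{L-1}\sum_{k=1-L}^{m}S(i_k,i_{k+L}] .
\end{equation}
Each of these windows contains at most $L-1$ cut bonds.

\sk
\noi{\bf Theorem 1.} \emph{For every dimension, every initial pure state, all gates and every set of times $J$,}
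\begin{equation}
\Big(1-\frac1L\Big)\,\Sigma_L\le S(J)\le\Sigma_L . \label{main}
\end{equation}
\emph{In particular $\Sigma_2=H(X_{i_1},\dots,X_{i_m})$, so that (\ref{area}) holds. Both constants in (\ref{area}) are attained.}

\sk
\noi\emph{Proof.} For each residue $a$ modulo $L$, the windows $(i_k,i_{k+L}]$ with $k\equiv a$ tile $(0,n]$. Let $T_a$ be the sum of their entropies. Use (\ref{super}) repeatedly, and use (\ref{defect}) at the junctions of the windows, starting from the latest. This gives
\begin{equation}
T_a\le S(J)\le T_a+\sum_{1\le k\le m,\ k\equiv a}h_{i_k}.
\end{equation}
Now sum over $a$. Every $h_{i_k}$ appears once, and by (\ref{chain}) their sum is $S(J)$. Therefore
\[
(L-1)\Sigma_L\le L\,S(J)\le(L-1)\Sigma_L+S(J),
\]
which is (\ref{main}). By (\ref{single}), $\Sigma_2=\sum_{k=1}^m H(X_{i_k}|X_{i_{k-1}})$, and this equals $H(X_{\partial J})$ by the Markov property. The upper bound is attained whenever $m=1$. The lower bound is attained in Section 7.2. \qed

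\subsection{Consequences}

\noi\emph{Separability.} Since the transition matrices are doubly stochastic, $H(X_i)$ is nondecreasing in $i$. By (\ref{area}), the history vector is therefore time-separable across $J|\bar J$ if and only if the outcome at the last boundary time is certain. This replaces the factorization criterion of \cite{C2} by a test on one probability distribution.

\sk
\noi\emph{Extensivity.} If $J$ is the set of odd times, then $\partial J=\{1,\dots,n-1\}$. Thus $S(J)$ grows linearly in $n$ exactly when the Shannon entropy of the whole measurement record does.

\sk
\noi\emph{Computation.} Fixing the outcomes $\eta$ at the boundary times inside a window writes its history vector as $\sum_\eta|A_\eta\rb|B_\eta\rb$, a sum of at most $d^{L-1}$ products between the sides. The nonzero reduced eigenvalues are those of $G_AG_B^T$, where $G_A,G_B$ are the Gram matrices of the two families. Their entries factorize over the runs of times between boundaries. A run $(j,j']$, with end outcomes $(y,z)$ in the bra and $(y',z')$ in the ket, contributes
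\[
\delta_{zz'}\sum_x\overline{U_j(x,y)}\,U_j(x,y')\,\Pr(X_{j'}=z\,|\,X_{j+1}=x),
\]
and the last run of the window contributes $\delta_{yy'}$. So $\Sigma_L$ requires the spectra of at most $d(m+L)$ explicit matrices of size at most $d^{L-1}$. At fixed relative accuracy, the number of operations is linear in $n$ and polynomial in $d$.

\sect{Random evolution}

\subsection{The entanglement spectrum}

Let each gate be one of a family of independent Haar unitaries $V_1,V_2,\dots$, according to a fixed \emph{pattern}. All the gates may be independent. They may also all be equal: this is a Floquet system, started in an eigenstate of an observable that is then measured once per period.

We call the $\nu$ bonds inside pairs \emph{wires}, and the other $n-\nu$ bonds, including bond $0$, \emph{links}. Let $NC(p)$ be the lattice of noncrossing partitions of $p$ points, with extremes $0_p,1_p$, meet $\wedge$ and Kreweras complement $K$ \cite{NS}. Its M\"obius function $\Mob(\pi,\pi')$ is taken to vanish unless $\pi\le\pi'$.

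Attach a partition $\pi_v\in NC(p)$ to each time $v$. Write $\hat\pi_v=K(\pi_v)$ for $v\in J$ and $\hat\pi_v=K^{-1}(\pi_v)$ for $v\in\bar J$. Given numbers $w_j$, put $w(\pi)=\prod_{B\in\pi}w_{|B|}$ and
\begin{equation}
m_p=\sum_{\pi_1,\dots,\pi_n}\ \prod_{i=0}^{n-1}t_i,\qquad
t_i=\begin{cases}
\Mob(\pi_i,\hat\pi_{i+1}) & \text{wire},\\
w(\pi_i\wedge\pi_{i+1}) & \text{uncut link},\\
w(\pi_i\wedge\pi_{i+1})\,{\bf 1}[\hat\pi_i\le\pi_{i+1}] & \text{cut link},
\end{cases} \label{moments}
\end{equation}
where $\pi_0=1_p$, and $\pi_v=0_p$ at unpaired times. Finally, a \emph{cluster} is a maximal string of consecutive stretches of even length.

By (\ref{rank}), the spectrum of $\rho^J$ is described by the empirical distribution $\mu_d$ of the $d^\nu$ largest eigenvalues of $d^\nu\rho^J$.

\sk
\noi{\bf Theorem 2.} \emph{Fix $n$, $J$ and the pattern, and let $d\to\infty$.}

\emph{(a) $\mu_d$ converges weakly in probability to a law $\mu_J$ that does not depend on the pattern. Its moments are (\ref{moments}) with $w_j=j!$. In mean square,}
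\begin{equation}
\nu(J)\ln d-S(J)\longrightarrow c(J)\equiv\int x\ln x\,d\mu_J(x).
\end{equation}

\emph{(b) $\mu_J$ is the law of a product of independent variables of mean one, one for each cluster, and $c(J)$ is the sum of their contributions. Stretches of odd length contribute nothing.}

\emph{(c) A cluster made of one stretch of length $2r$ has law ${\rm Exp}^{\boxtimes r}$ if it starts at time $1$, and ${\rm Exp}^{\boxtimes(r-1)}$ otherwise. Here ${\rm Exp}$ is the exponential law of mean one and $\boxtimes$ is free multiplicative convolution. The contribution of ${\rm Exp}^{\boxtimes r}$ is}
\begin{equation}
c_r=\int_0^1\frac{1-u}{u}\big(1-\vartheta(u)^r\big)\,du,\qquad
\vartheta(u)=\frac{u}{(1-u)\,t},\quad u=\int_0^\infty\frac{tx\,e^{-x}}{1+tx}\,dx . \label{cr}
\end{equation}
\emph{With $\gamma_E$ Euler's constant, $c_1=1-\gamma_E$, $c_r\le\ln(r+1)$ and $c_r=\ln r+\gamma_E-1+o(1)$.}

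\sk
The proof occupies the rest of this Section. It uses the Weingarten formula \cite{CS}: for a Haar unitary $V$ and $d\ge N$,
\begin{equation}
\E\prod_{k=1}^N V(a_k,b_k)\overline{V(a'_k,b'_k)}=\sum_{\sigma,\tau}\Wg(\sigma^{-1}\tau),\qquad
\Wg(\sigma)=d^{-N-|\sigma|}\big(\Mob(\sigma)+O(d^{-2})\big). \label{Wg}
\end{equation}
The sum is over permutations with $a_k=a'_{\sigma k}$ and $b_k=b'_{\tau k}$ for all $k$. The length $|\sigma|$ is $N$ minus the number of cycles, and $\Mob(\sigma)$ is multiplicative over cycles. In particular, any fixed set of entries of $\sqrt d\,V$ converges, with all moments, to independent copies of a standard complex Gaussian $\xi$.

We also identify $NC(p)$ with a set of permutations \cite[Lecture 23]{NS}. For $\gamma=(1\,2\cdots p)$ one has
\begin{equation}
|\al|+|\al^{-1}\be|+|\be^{-1}\gamma|\ge|\gamma| , \label{geo}
\end{equation}
with equality exactly when $\al\le\be$ in $NC(p)$. In that case $\Mob(\al^{-1}\be)=\Mob(\al,\be)$ and $K(\be)=\be^{-1}\gamma$.

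\subsection{Deformed amplitudes}

The moments of $\mu_J$ can grow too fast to determine it, so we shall truncate the links. Let $f(z)=z\,g(|z|^2)$, with $g$ real, continuous and polynomially bounded. Define a matrix with rows $\al_J$ and columns $\al_{\bar J}$ by
\begin{equation}
M_f=d^{-(n-2\nu)/2}\prod_{\rm wires}U_i(\al_{i+1},\al_i)\prod_{\rm links}f\big(\sqrt d\,U_i(\al_{i+1},\al_i)\big),
\end{equation}
and set $m_{p,d}(f)=d^{-\nu}\Tr(M_fM_f^\dagger)^p$. The rank of $M_f$ is at most $d^\nu$, as in (\ref{rank}). For $f(z)=z$ we write $M_f=M$, and $MM^\dagger=d^\nu\rho^J$. We denote by $m_p(f)$ the sum (\ref{moments}) with $w_j=\E|f(\xi)|^{2j}$.

\sk
\noi{\bf Lemma 2.} \emph{Let $M_1,\dots,M_{2p}$ be built like $M_f$, with a function $f_{k,i}$ on link $i$ of $M_k$, and let $q=2p(n-\nu)$. Then $Z=d^{-\nu}\Tr(M_1M_2^\dagger\cdots M_{2p-1}M_{2p}^\dagger)$ satisfies}
\begin{equation}
|Z|\le\prod_{k,i}\sup|f_{k,i}|,\qquad \limsup_{d\to\infty}\E|Z|\le\prod_{k,i}\big(\E|f_{k,i}(\xi)|^q\big)^{1/q}.
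\end{equation}

\noi\emph{Proof.} Each unpaired time carries $p$ summation labels in the trace, and the prefactors turn these sums into averages. Fix those labels. What remains of $M_k$ is an operator on $(\mathbb C^d)^{\otimes\nu}$, with one tensor factor for each wire.

This operator is a product of unitaries, $U_i$ or $U_i^T$ for each wire, and of diagonal matrices, one for each link. Indeed a link need only act before a wire that it touches at the $\bar J$ end, and after a wire that it touches at the $J$ end. These requirements relate neighbouring bonds of a path, so they contain no cycle and some ordering meets them all.

Apply H\"older's inequality to the normalized trace, and then to the average over the fixed labels. This bounds $|Z|$ by the product of the $L^q$ norms of $f_{k,i}(\sqrt d\,U_i(y,x))$ for uniformly random $x,y$ (with $x=1$ on bond $0$). The first claim follows. H\"older's inequality in the expectation, together with $\E|f(\sqrt d\,V(1,1))|^q\to\E|f(\xi)|^q$, gives the second. \qed

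\subsection{Repeated gates}

\noi{\bf Lemma 3.} \emph{Let $g$ be a polynomial and $s=1$ or $2$. Up to $o(1)$, the expectation $\E\,m_{p,d}(f)^s$ is the same for every pattern.}

\sk
\noi\emph{Proof.} Let $\gamma$ now consist of $s$ disjoint cycles of length $p$. The quantity $m_{p,d}^s$ is a sum over labels $x_{v,k}$, with $1\le v\le n$ and $1\le k\le sp$. The $k$-th amplitude uses the labels $x_{v,k}$. The $k$-th conjugate amplitude uses $x_{v,\gamma k}$ for $v\in J$ and $x_{v,k}$ for $v\in\bar J$. Expanding $g$ gives a fixed linear combination of expressions
\[
d^{\,\nu|\gamma|+N-spn}\sum_x\ (\text{product of $N$ gate entries and $N$ conjugate entries}).
\]
Draw a vertex for each $(v,k)$, and one more for $\al_0=1$. Represent each entry as an arrow $e$ from its column vertex $e_-$ to its row vertex $e_+$.

By (\ref{Wg}), the expectation is a sum over two bijections $\sigma,\tau$ from the plain arrows to the conjugate ones, both pairing entries of the same $V$. The first identifies heads and the second identifies tails. Suppose that they merge the vertices into $spn+1-\delta$ classes. The class of $\al_0$ has a fixed label, so the term is of order
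\begin{equation}
d^{\,\nu|\gamma|-\delta-|\sigma^{-1}\tau|}. \label{order}
\end{equation}

We bound this exponent by linear algebra. On real functions of the vertices define
\[
b(y,z)=\sum_{e\ \rm plain}y(e_+)z(e_-)-\sum_{e\ \rm conjugate}y(e_+)z(e_-),\qquad Q(y)=b(y,y).
\]
The arrows coming from $g$ and from uncut bonds cancel, which leaves
\[
Q(y)=\sum_{v\in J,\ v'\in\bar J,\ |v-v'|=1}\ \sum_k\,(y_{v,k}-y_{v,\gamma k})\,y_{v',k}.
\]
The block of $Q$ between the sides is the tensor product of two matrices. One is $1-\gamma$, of rank $|\gamma|$. The other is the adjacency matrix between $J$ and $\bar J$, in which a stretch of length $\ell$ gives a bidiagonal block of rank $\lfloor\ell/2\rfloor$. Thus ${\rm rank}\,Q=2\nu|\gamma|$. The radical $R$ of $Q$ contains the indicator function of each time slice $\{(v,k)\}_k$.

Let $W$ be the space of functions that are constant on classes; it has codimension $\delta$. For $y,z\in W$,
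\[
b(y,z)=\sum_{e\ \rm plain}y(e_+)\big[z(e_-)-z((\tau^{-1}\sigma e)_-)\big].
\]
So $b|_W$ factors through $1-\tau^{-1}\sigma$, and ${\rm rank}\,Q|_W\le2|\sigma^{-1}\tau|$. On the other hand, let $\delta'\le\delta$ be the codimension of $W+R$. Restricting a nondegenerate form to a subspace of codimension $\delta'$ lowers its rank by at most $2\delta'$. Hence ${\rm rank}\,Q|_W\ge2\nu|\gamma|-2\delta'$.

It follows that the exponent in (\ref{order}) is at most $\delta'-\delta\le0$, and that it can vanish only if $R\subset W$. In that case no class contains two different times, so $\sigma$ and $\tau$ only pair arrows of the same bond. Such pairs $(\sigma,\tau)$ are exactly those that occur for independent gates. By (\ref{Wg}) they have the same leading weight for every pattern. \qed

\subsection{Independent gates}

\noi{\bf Lemma 4.} \emph{For independent gates and $s=1,2$, one has $\E\,m_{p,d}(f)^s\to m_p(f)^s$.}

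\sk
\noi\emph{Proof.} Take $s=1$ and average first over a wire with ends $v\in J$ and $v'\in\bar J$. In (\ref{Wg}) put $\be=\sigma^{-1}$ and $\al=\tau^{-1}$. The labels $x_{v,k}$ must then be constant on the cycles of $\gamma\be^{-1}$, and the labels $x_{v',k}$ on those of $\al$. We write the sum over the remaining labels as their number times an average, and assign to the wire one factor $1/d$ from $d^{-\nu}$. The wire then carries the weight
\[
d^{\,|\gamma|-|\al|-|\al^{-1}\be|-|\be^{-1}\gamma|}\big(\Mob(\al^{-1}\be)+O(d^{-2})\big).
\]
The expectation of the product of the links is bounded uniformly in the labels and in $d$. By (\ref{geo}), only noncrossing $\al\le\be$ survive. With $\pi_{v'}=\al$ and $\pi_v=K^{-1}(\be)$, the weight is $\Mob(\pi_{v'},K\pi_v)=\Mob(\pi_v,K^{-1}\pi_{v'})$, as in (\ref{moments}).

We are left with independent uniform labels, one for each block of each $\pi_v$. They are distinct with probability $1-O(1/d)$. In the limit, a link between $v$ and $v'$ thus involves independent Gaussians $\xi_{AB}$, indexed by the blocks $A\in\pi_v$ and $B\in\pi_{v'}$. An uncut link gives $\E\prod_{A,B}|f(\xi_{AB})|^{2|A\cap B|}=w(\pi_v\wedge\pi_{v'})$.

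A cut link, with $v\in J$, gives the same value if each $\xi_{AB}$ occurs equally often with and without conjugation. Otherwise it gives zero, by phase invariance. The condition is
\begin{equation}
\sum_k(y_k-y_{\gamma k})z_k=0 \label{balance}
\end{equation}
for all $y$ constant on the blocks of $\pi_v$ and all $z$ constant on those of $\pi_{v'}$. Imposing (\ref{balance}) for all such $y$ leaves a space of solutions $z$ of dimension $p+1-\#\pi_v$, which is the number of blocks of $K\pi_v$. Every $z$ invariant under $K\pi_v=\pi_v^{-1}\gamma$ is a solution, because then $y_{\gamma k}z_k=(yz)_{\pi_v^{-1}\gamma k}$. So these are all the solutions, and the condition is $K\pi_v\le\pi_{v'}$, or equivalently $K^{-1}\pi_{v'}\le\pi_v$. This proves the case $s=1$.

For $s=2$ the same count applies. Equality in (\ref{geo}) now forces $\al$ and $\be$ to preserve each of the two cycles of $\gamma$. The two traces then involve disjoint sets of Gaussians, and the limit factorizes. \qed

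\subsection{The limiting law}

By Lemmas 3 and 4, $m_{p,d}(f)\to m_p(f)$ in mean square for polynomial $g$ and any pattern. For $\Lambda>0$ let $f_\Lambda(z)$ be $z\min(1,\Lambda/|z|)$, normalized so that $\E|f_\Lambda(\xi)|^2=1$.

Polynomials in $x$ are dense in $L^q(x^{q/2}e^{-x}dx)$, since this measure has an exponential moment. So $f_\Lambda$ can be approximated in $L^q(\xi)$ by functions $f$ with polynomial $g$. Replacing the links one at a time and using Lemma 2, we obtain $m_{p,d}(f_\Lambda)\to m_p(f_\Lambda)$ in mean. By the first bound in Lemma 2, the spectral distributions $\mu_d^\Lambda$ of $M_{f_\Lambda}M_{f_\Lambda}^\dagger$ are supported in a fixed compact set. They therefore converge in probability to the unique law $\mu^\Lambda_J$ with moments $m_p(f_\Lambda)$.

Let $\Delta$ be the quadratic Wasserstein distance between the images of two laws under $x\mapsto\sqrt x$. Mirsky's inequality \cite{Mirsky} says that the $\ell^2$ distance between ordered singular values is at most the Hilbert--Schmidt distance between the matrices. Hence
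\[
\Delta(\mu_d,\mu_d^\Lambda)^2\le d^{-\nu}\,\Tr(M-M_{f_\Lambda})(M-M_{f_\Lambda})^\dagger .
\]
By Lemma 2 with $p=1$, the upper limit in $d$ of the expected right side tends to zero as $\Lambda\to\infty$. Thus the $\mu_J^\Lambda$ form a Cauchy family for $\Delta$. We call the limit $\mu_J$; then $\mu_d\to\mu_J$ in probability.

Lemma 2 also bounds each moment of $\mu_J^\Lambda$ uniformly for $\Lambda\ge1$, and each expected moment of $\mu_d$ uniformly in $d$. By uniform integrability, the moments of $\mu_J$ are (\ref{moments}) with $w_j=\E|\xi|^{2j}=j!$. For the same reason
\[
\nu\ln d-S(J)=\int x\ln x\,d\mu_d\longrightarrow c(J)
\]
in mean square. This proves (a).

\subsection{Clusters}

We evaluate (\ref{moments}) for $f_\Lambda$, where $w_1=1$, and then let $\Lambda\to\infty$.

In a stretch of odd length the last partition is $0_p$. The cut link before it forces the previous partition to be $1_p$, the wire forces the one before that to be $0_p$, and so on, always with weight one. Both ends of the stretch carry $0_p$, so the adjoining links also have weight one. The sum therefore factorizes over clusters. Each factor is itself of the form (\ref{moments}), for the cluster alone, preceded by a stretch of length one unless it starts at time $1$. Compactly supported laws are determined by their moments, so $\mu_J^\Lambda$ is the law of a product of independent variables, and so is $\mu_J$. The functional $\E\,Y\ln Y$ is additive for independent factors of mean one, and (b) follows.

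For (c), let $\varphi_a(\pi)$ and $\kappa_a(\pi)$ be the products, over the blocks of $\pi$, of the moments and of the free cumulants of a compactly supported law $a$. Then \cite[Lectures 11 and 14]{NS}
\begin{gather*}
\kappa_a(\be)=\sum_{\pi}\varphi_a(\pi)\Mob(\pi,\be),\qquad \varphi_a(1_p)=\sum_\be\kappa_a(\be),\\
\varphi_{a\boxtimes a'}(1_p)=\sum_\be\kappa_a(\be)\,\varphi_{a'}(K^{\pm1}\be).
\end{gather*}
Note that $w=\varphi_\eta$, where $\eta$ is the law of $|f_\Lambda(\xi)|^2$.

Suppose that the sum over the partitions preceding the first time $v$ of a wire equals $\varphi_a(\pi_v)$. At the start of the stretch this holds with $a=\eta$ if $v=1$, and with $a$ the point mass at $1$ otherwise. Summing over $\pi_v$ gives $\kappa_a(\be)$, with $\be=\hat\pi_{v+1}$. If the stretch ends here, the sum over $\be$ is the $p$-th moment of $a$. If not, the next link gives, with $\pi=\pi_{v+2}$,
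\begin{equation}
\sum_{\be\le\pi}\kappa_a(\be)\,\varphi_\eta(K^{\pm1}\be\wedge\pi). \label{step}
\end{equation}
Two points $i<j$ lie in the same block of $K\be$ exactly when $\{i+1,\dots,j\}$ is a union of blocks of $\be$. If $i,j$ belong to a block $B$ of $\pi$, the part of this interval outside $B$ is a union of blocks of $\pi$, hence of $\be$. Thus $(K\be)|_B=K(\be|_B)$. The same holds for $K^{-1}$, using $\{i,\dots,j-1\}$. So (\ref{step}) factorizes over the blocks of $\pi$ and equals $\varphi_{a\boxtimes\eta}(\pi)$. Induction, followed by the weak continuity of $\boxtimes$ \cite{BV}, gives the laws in (c).

It remains to compute $c_r$. For a law $\mu$ on $(0,\infty)$ with mean one and finite variance, define $u(t)$ and $\vartheta_\mu(u)$ as in (\ref{cr}), with $d\mu$ in place of $e^{-x}dx$. Then $1/\vartheta_\mu(u)$ is the $S$-transform of $\mu$ at $-u$. Laws without an atom at $0$ are closed under $\boxtimes$, and $\vartheta_\mu$ is multiplicative \cite{BV}. (For related integral formulae see \cite{HaMo}.) With $\epsilon=u(t_\epsilon)$,
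\begin{align*}
\int_\epsilon^1\frac{1-u}{u}(1-\vartheta_\mu)\,du
&=\int_\epsilon^1\frac{1-u}{u}\,du-\int d\mu(x)\int_{t_\epsilon}^\infty\frac{x\,dt}{t(1+tx)^2}\\
&=-\ln\epsilon-1+\epsilon-\int x\Big[\ln\frac{1+t_\epsilon x}{t_\epsilon x}-\frac1{1+t_\epsilon x}\Big]d\mu(x).
\end{align*}
Since $\epsilon/t_\epsilon\to1$, this tends to $\int x\ln x\,d\mu$ as $\epsilon\to0$, which proves (\ref{cr}).

Directly, $c_1=\int_0^\infty x\ln x\,e^{-x}dx=1-\gamma_E$. Variances of laws of mean one add under $\boxtimes$, so ${\rm Exp}^{\boxtimes r}$ has second moment $r+1$, and Jensen's inequality gives $c_r\le\ln(r+1)$. Finally $0<\vartheta<1$, again by Jensen, and $\vartheta(u)=1-u+O(u^2)$. Near $u=0$ we thus have $|\vartheta^r-(1-u)^r|\le Cru^2e^{-ru/2}$, and elsewhere dominated convergence applies. Replacing $\vartheta$ by $1-u$ therefore changes (\ref{cr}) by $o(1)$, and yields $\sum_{j=2}^{r+1}1/j$. This completes the proof of Theorem 2. \qed

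\sect{Page formula for long histories}

The expansion of Section 5 is not uniform in $n$. The gluing inequalities remove this limitation, even when one gate is repeated arbitrarily many times.

\sk
\noi{\bf Theorem 3.} \emph{There is a sequence $\varepsilon_d\to0$ such that, for all $n$, all $J$ and all patterns,}
\begin{equation}
\E\,\big|\,S(J)-\nu(J)\ln d+c(J)\,\big|\le n\,\varepsilon_d .
\end{equation}

\noi\emph{Proof.} Let $\nu(a,b]$ and $c(a,b]$ refer to the window $(a,b]$ regarded as a history of its own. Define the deficits
\[
D(a,b]=\nu(a,b]\ln d-S(a,b]\ge0,\qquad G_j=\ln d-H(X_{j+1}|X_j)\ge I(X_j:X_{j+1}).
\]
Fix an integer $r\ge1$. We first show that there is $\zeta_d(r)\to0$ such that
\begin{equation}
\E\,|D(a,b]-c(a,b]|\le\zeta_d(r)\quad\text{if } b-a\le4r,\qquad \E\,|G_j-c_1|\le\zeta_d(r), \label{local}
\end{equation}
uniformly in $a$, $j$, $J$ and the pattern.

Let $Y_x=\nu(a,b]\ln d-S^x(a,b]-c(a,b]$. Conjugating all the gates by one permutation matrix shows that the law of $Y_x$ does not depend on $x$. By Theorem 2, $\E Y_x^2\to0$, and this is uniform because only finitely many sets and patterns fit in such a window. This settles $a=0$. For $a\ge1$, double stochasticity gives $\sum_xP_a(x)^2\le\sum_xP_1(x)^2$, and the latter has mean $2/(d+1)$. By Cauchy--Schwarz, with no need for independence,
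\[
\E\Big|\sum_xP_a(x)Y_x\Big|\le\Big(\frac{2}{d+1}\Big)^{1/2}\big(d\,\E Y_1^2\big)^{1/2}\longrightarrow0 .
\]
The same argument applies to $G_j$, which by (\ref{single}) is the deficit of a window of two times on opposite sides. This proves (\ref{local}).

Now divide $(0,n]$ into blocks. Each stretch longer than $2r$ forms a \emph{long} block. The other stretches are grouped from the left into \emph{short} blocks, a block being closed when its length reaches $2r$ or when a long block follows. Short blocks have length less than $4r$. All junctions between blocks are uncut bonds. Each junction follows or precedes a block of length at least $2r$, so there are at most $n/r$ of them.

Cut the long blocks further into \emph{segments} of length $2r$, with a possibly shorter last one. There are at most $n/r$ segments, each with $c\le\ln(r+1)$ by Theorem 2. The number $\nu$ is additive over both subdivisions. Hence (\ref{super}), (\ref{defect}) and the positivity of the deficits of long blocks give $D_-\le D(0,n]\le D_+$, where
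\[
D_-=\sum_{\rm short\ blocks}D-\sum_{\rm junctions}G_j,\qquad D_+=\sum_{\rm short\ blocks}D+\sum_{\rm segments}D .
\]
Let $c_\pm$ be obtained from $D_\pm$ by replacing each term with its limit in (\ref{local}). Letting $d\to\infty$ at fixed $n$ and $J$ shows that $c_-\le c(J)\le c_+$. Moreover $c_+-c_-\le2(n/r)\ln(r+1)$, and the sums $D_\pm$ contain at most $3n$ terms altogether. Therefore
\[
\E\,|D(0,n]-c(J)|\le n\Big(\frac{2\ln(r+1)}{r}+3\zeta_d(r)\Big).
\]
Take $\varepsilon_d$ to be the infimum of the bracket over $r$. \qed

\sect{Examples}

We write $H_2$ for the binary entropy function.

\subsection{Entangler and teleportation}

The values found in \cite{C2} now follow without diagonalizing anything. In the entangler, $X_1$ takes two equally likely values, and (\ref{single}) gives $S=\ln2$. In the teleportation circuit, with input $\al|0\rb+\be|1\rb$, one has $H(X_1)=\ln2+H_2(|\al|^2)$, and $X_2$ is a one-to-one function of $X_1$. By (\ref{single}), $S(\{1\})=S(\{3\})=H(X_1)$. For the middle time, (\ref{chain}) and (\ref{area}) give $H(X_1)\le S(\{2\})\le H(X_1,X_2)=H(X_1)$. All three bipartitions thus have the same entropy.

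\subsection{Hadamard gates and qubit rotations}

Suppose that $|U_i(y,x)|^2=1/d$ for all entries of all gates. By (\ref{single}) each pair, taken as a window, has entropy $\ln d$. Then (\ref{super}) and (\ref{rank}) give $S(J)=\nu(J)\ln d$ for every $J$. For $n=2r+1$ and $J$ the odd times, $S(J)=r\ln d$ while $H(X_{\partial J})=2r\ln d$. So the constant $1/2$ in (\ref{area}) is attained.

Next let a qubit be rotated between measurements, with flip probability $\lambda$, and let $J$ be the odd times. A window of three times has the entropy of its middle outcome given the restart, namely $H_2(2\lambda(1-\lambda))$. Theorem 1, with $L=2$ and $L=3$, yields
\[
\tfrac12H_2(\lambda)-o(1)\le S(J)/n\le\tfrac12H_2\big(2\lambda(1-\lambda)\big)+o(1)\qquad(n\to\infty).
\]
Temporal entanglement is therefore extensive for every $0<\lambda<1$.

\subsection{Two ways of interleaving}

Take random evolution and $n=2r$, with $r$ even. Compare $J=\{1,3,5,\dots\}$ with $J'=\{2,3,6,7,\dots\}$. Both have $\nu=r$, so their entropies agree at leading order.

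The set $J$ gives a single stretch, and $c(J)=c_r\sim\ln r$. Adding one more time makes the stretch odd, and the deficit disappears.

The set $J'$ gives one cluster of $r$ stretches. It consists of $r/2$ couples $\{j,j+1\}$, so $S(J')\le H(X_{J'})\le\sum_j(2\ln d-G_j)$. Hence $c(J')\ge(1-\gamma_E)\,r/2$. By Theorem 3, as $n$ and $d$ tend to infinity in any manner, the entropy per measurement is $\frac12\ln d-o(1)$ for $J$, while for $J'$ it is smaller by at least $(1-\gamma_E)/4-o(1)$.

\subsection{Degenerate measurements}

Nondegeneracy cannot be dropped from Theorem 1. Take two qubits in the state $|00\rb$. At each step swap them, apply a Hadamard gate to the first, and measure only the first. As in \cite{C1}, the unmeasured qubit is included in the last time slot. The odd and even times then record two independent qubits, and the only entanglement between them passes through that last slot. Thus $S(J)\le\ln2$ for $J$ the odd times, whereas $H(X_{\partial J})=(n-1)\ln2$.

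\sect{Conclusions}

For nondegenerate measurements, temporal entanglement obeys a two-sided area law, in which the area is the Shannon entropy of the boundary outcomes. Windows with fewer than $L$ cut bonds determine it up to a relative error $1/L$. For random gates, independent or repeated, it is given by $\nu(J)\ln d-c(J)$ with a vanishing error per measurement.

Two points remain open. For clusters of several stretches, $c(J)$ is determined by (\ref{moments}) through truncation, but we have no closed form like (\ref{cr}). We have also not estimated the rate at which $\varepsilon_d$ tends to zero.

\end{document}
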